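\documentclass{PoS}
\usepackage{amsmath}
\title{Positivity Bounds for Minimal Walking Technicolor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{Positivity Bounds for Minimal Walking Technicolor}


\abstract{We show that the anomalous mass dimension of the SU(2) gauge theory with two adjoint Wilson fermions satisfies $\gamma<1$, assuming standard scaling at an infrared fixed point. The derivation is analytic, and rests on the positivity of the lattice measure. We also show that the fixed point has a four-fermion operator of dimension strictly below $6-2\gamma$. This sharpens the bound to $\gamma<1-\omega/2$, where $\omega$ is the leading correction-to-scaling exponent. Both results extend to any gauge group with an even number $N_f\geq4$ of flavours, and improve on the conformal bootstrap bounds $\gamma\lesssim1.3$.}

\begin{document}

\section{Introduction}

Walking technicolor needs an anomalous mass dimension $\gamma$ of about one or more to generate realistic fermion masses. The simplest candidate is Minimal Walking Technicolor (MWT), which has gauge group SU(2) and two adjoint Dirac flavours~\cite{Sannino}. Catterall, Del Debbio, Giedt and Keegan~\cite{CDGK1} studied it with Wilson fermions, taking the mass to be the only relevant coupling at an infrared fixed point (IRFP). Their Monte Carlo renormalisation group analysis gave $\gamma=0.49(13)$, and they concluded that $\gamma=1$ is excluded. They later found a large finite volume effect in this value, and revised it to $-0.6\lesssim\gamma\lesssim0.6$~\cite{CDGK2}. A recent large scale study finds $\gamma=0.291(9)$~\cite{Athenodorou}. All such exclusions of $\gamma=1$ require the simulated lattices to be close to the fixed point, which is hard to verify when the coupling runs slowly.

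The bounds that avoid this requirement are much weaker. Unitarity gives $\gamma\leq2$~\cite{Mack}. If the lattice symmetries allow no further relevant operator, the numerical conformal bootstrap gives $\gamma\leq1.29$ for twelve staggered flavours~\cite{Iha} and $\gamma<1.31$ for eight Wilson flavours~\cite{Nakayama}. Ref.~\cite{Nakayama} argues that higher numerical precision will not bring this down to one. The expectation that $\gamma\leq1$ comes from the ladder approximation~\cite{ALM,CG}, and from large $N$ arguments in which a four-fermion operator has twice the dimension of $\overline\psi\psi$~\cite{KLSS}. Neither is controlled for two colours.

In this work we derive the strict bound $\gamma<1$ from the fixed point scaling that underlies the analysis of Ref.~\cite{CDGK1}, with no truncation or fit. We also show that the large $N$ relation between dimensions survives at finite $N$ as a strict inequality. What we strengthen is the exclusion of a large anomalous dimension; we do not obtain a new central value for $\gamma$.

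Our tool is the positivity of the measure, as in the QCD inequalities of Weingarten and of Vafa and Witten~\cite{Weingarten,VW} and their multi-hadron versions~\cite{NL,Detmold}. We combine it with two ideas from disordered systems. One is the Harris criterion~\cite{Harris,CCFS}, and the other is the concavity of the exponents of moments of a positive random variable~\cite{DL}.

\section{Method}

We consider a compact gauge group and an even number $N_f$ of Dirac flavours, with $N_f\geq4$ unless the representation is real. This includes MWT. The action is
\begin{equation}
S=-\beta\sum_x W(x)+\sum_{i=1}^{N_f}\overline\psi_i D\psi_i ,
\end{equation}
where $W(x)$ is the real plaquette density, shared equally among the corners of each plaquette, and $D$ is the Wilson--Dirac operator with bare mass $m$. Since $D^\dagger=\gamma_5D\gamma_5$, the determinant is real and the weight $e^{\beta\sum W}(\det D)^{N_f}$ defines a probability measure on gauge fields. We write $\langle\cdots\rangle_U$ for the average in this measure, $\langle\cdots\rangle_F$ for the fermion average in a fixed gauge field, and $G=D^{-1}$ for the propagator.

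We need the singlet and non-singlet scalar densities,
\begin{equation}
M=\sum_i\overline\psi_i\psi_i,\qquad Q=\tfrac{1}{\sqrt2}\left(\overline\psi_1\psi_1-\overline\psi_2\psi_2\right),
\end{equation}
and two pseudoscalar densities with no flavour in common,
\begin{equation}
P=i\left(\overline\psi_1\gamma_5\psi_2+\overline\psi_2\gamma_5\psi_1\right),\qquad
P'=i\left(\overline\psi_3\gamma_5\psi_4+\overline\psi_4\gamma_5\psi_3\right).
\end{equation}
In a real representation the same action describes $2N_f$ Majorana flavours $\lambda_i$, each with propagator $G$, and $M=\frac12\sum_i\overline\lambda_i\lambda_i$. We then take $P=i\overline\lambda_1\gamma_5\lambda_2$ and $P'=i\overline\lambda_3\gamma_5\lambda_4$. MWT has exactly the four flavours required.

The method is to write certain correlators of these operators as variances in the gauge field measure, and to compare the resulting inequalities with scaling at the fixed point.

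\subsection{Scaling Assumptions}
\label{sec:assumptions}

We suppose that a differentiable critical line $m=m_c(\beta)$ flows to a chirally symmetric IRFP, where the mass operator has dimension $\Delta=3-\gamma$. A displacement along this line inserts the operator $E=W-m_c'(\beta)M$. Section~\ref{sec:gamma} uses only the following two properties of the translation invariant, infinite volume correlators on the line.

\begin{itemize}
\item[(A)] At large distance $\langle Q(x)Q(0)\rangle=A|x|^{-2\Delta}(1+o(1))$, with $A>0$. (The non-singlet density lies in the same chiral multiplet as the mass operator, and unitarity fixes the sign.)
\item[(B)] At large distance $\langle E(x)E(0)\rangle_c=o(|x|^{-2\Delta})$. (Moving along the critical line generates no mass, and the other operators in $E$ have larger dimension.)
\end{itemize}

Property (B) needs the mass to be the most relevant coupling, which is less than asking for it to be the only relevant one. No relation between the singlet and non-singlet renormalisation constants is assumed.

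Section~\ref{sec:four} is independent of (A) and (B). It concerns the ratio
\begin{equation}
H_a(x,y;x',y')=\frac{\langle P(x)P(y)P'(x')P'(y')\rangle}{\langle P(x)P(y)\rangle\,\langle P'(x')P'(y')\rangle},
\end{equation}
where $a$ is the lattice spacing, and uses the following properties of the scaling limit $a\to0$.

\begin{itemize}
\item[(C)] The limit is a unitary, chirally symmetric conformal field theory, with a discrete spectrum and a single conserved spin two current. The scalar and pseudoscalar bilinears form a multiplet of primaries of dimension $\Delta$.
\item[(D)] $H_a$ converges to its conformal counterpart $H$ without contact terms. Precisely, the convergence is locally uniform at separated points, and there is a $q<4$ such that
\begin{equation}
\label{eq:contact}
H_a\leq\mathrm{const}\times\left[(|x-x'|+a)(|y-y'|+a)\right]^{-q}
\end{equation}
when $x,x'$ lie in a compact set and $y,y'$ in a disjoint one.
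\end{itemize}

Eq.~(\ref{eq:contact}) is the usual power counting, with $q=2\Delta-\Delta_X$, where $X$ is the lowest operator with the lattice quantum numbers of $PP'$. The condition $q<4$ reads $\Delta_X>2-2\gamma$. For $\gamma>1/2$, and so throughout the range we wish to exclude, this follows from the unitarity bound $\Delta_X\geq1$.

\section{Finite Lattice Results}

We start with two inequalities that hold for every lattice size, $\beta$ and $m$, with no scaling assumption. In a fixed gauge field Wick's theorem gives
\begin{equation}
\langle\overline\psi_i\psi_i(x)\rangle_F=\phi(x),\qquad
\langle\overline\psi_i\psi_i(x)\,\overline\psi_j\psi_j(y)\rangle_F=\phi(x)\phi(y)+\delta_{ij}\,\kappa(x,y),
\end{equation}
where $\phi(x)=-\mathrm{tr}\,G(x,x)$ and $\kappa(x,y)=-\mathrm{tr}\,G(x,y)G(y,x)$. This includes the case $x=y$. The loop $\phi$ is real, because $G(y,x)=\gamma_5G(x,y)^\dagger\gamma_5$.

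For real $t$ define $E_t=W-tM$ and $V_t=W-tN_f\phi$. Summing over flavours,
\begin{equation}
\langle Q(x)Q(y)\rangle_F=\kappa(x,y),\qquad
\langle E_t(x)E_t(y)\rangle_F=V_t(x)V_t(y)+t^2N_f\,\kappa(x,y),
\end{equation}
and $\langle E_t\rangle_F=V_t$. We eliminate $\kappa$ and average over gauge fields to obtain
\begin{equation}
K_t(x,y)\equiv\langle E_t(x)E_t(y)\rangle_c-t^2N_f\langle Q(x)Q(y)\rangle=\mathrm{Cov}_U\big(V_t(x),V_t(y)\big).
\end{equation}
All averages in this section are finite, since each is the integral of a polynomial in the fermion fields. As $V_t$ is real, every finite set of sites $\Lambda$ satisfies
\begin{equation}
\label{eq:var}
\sum_{x,y\in\Lambda}K_t(x,y)=\mathrm{Var}_U\Big(\sum_{x\in\Lambda}V_t(x)\Big)\geq0 .
\end{equation}
Taking $\Lambda$ to be the whole lattice and optimising in $t$ gives an inequality between susceptibilities,
\begin{equation}
\chi_{MM}-\frac{\chi_{MW}^2}{\chi_{WW}}\;\geq\;N_f\,\chi_{QQ}.
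\end{equation}
The left hand side is the singlet susceptibility at fixed average plaquette.

For the second inequality, note that $\langle P(x)P(y)\rangle_F$ and $\langle P'(x)P'(y)\rangle_F$ are both positive multiples of
\begin{equation}
f(x,y)=\mathrm{tr}\,G(x,y)G(x,y)^\dagger=f(y,x)\geq0 .
\end{equation}
No contraction joins $P$ to $P'$. With $\hat f=f/\langle f\rangle_U$ we therefore have $H_a=\langle\hat f(x,y)\hat f(x',y')\rangle_U$. It follows that, for any real function $u$,
\begin{equation}
\label{eq:psd}
H_a\geq0,\qquad\sum_{x,y,x',y'}u(x,y)\,H_a(x,y;x',y')\,u(x',y')=\Big\langle\Big(\sum_{x,y}u\hat f\Big)^2\Big\rangle_U\geq0 .
\end{equation}
Unlike reflection positivity, the second relation pairs $u$ with itself and not with its mirror image. It is a constraint that the bootstrap studies~\cite{Iha,Nakayama} do not impose.

\section{Anomalous Dimension Results}
\label{sec:gamma}

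We now show that (A) and (B) imply $\gamma<1$ at any point of the critical line where $m_c'(\beta)\neq0$.

Take the infinite volume limit of Eq.~(\ref{eq:var}) at fixed $\Lambda$, set $t=m_c'(\beta)$, and write $K(r)=K_t(r,0)$. By (A) and (B),
\begin{equation}
K(r)=-t^2N_fA\,|r|^{-2\Delta}\,(1+o(1)).
\end{equation}
Since $t\neq0$, there are constants $c>0$ and $r_0$ such that $K(r)\leq-c|r|^{-2\Delta}$ for all $|r|\geq r_0$.

Let $\Lambda$ be a hypercube of $R^4$ sites. Dividing Eq.~(\ref{eq:var}) by $R^4$ gives
\begin{equation}
\sum_r n_R(r)K(r)\geq0,\qquad n_R(r)=\prod_{\mu=1}^4\max\left(1-\frac{|r_\mu|}{R},\,0\right).
\end{equation}
We split the sum at $r_0$ and use $0\leq n_R\leq1$ to find
\begin{equation}
c\sum_{|r|\geq r_0}n_R(r)\,|r|^{-2\Delta}\;\leq\;\sum_{|r|<r_0}|K(r)| .
\end{equation}
The right hand side is a finite sum which does not depend on $R$, while $n_R(r)$ increases to one as $R\to\infty$. Hence $\sum_{|r|\geq r_0}|r|^{-2\Delta}$ converges. In four dimensions this requires $2\Delta>4$, that is
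\begin{equation}
\label{eq:main}
\gamma<1 .
\end{equation}
The value $\gamma=1$ is itself excluded, since the sum then diverges logarithmically. In the two-lattice matching of Ref.~\cite{CDGK1}, this means that the limiting ratio $2^{1+\gamma}$ of matched masses is less than four.

The anomalous dimension is the same all along the part of the line that flows to the IRFP, so it is enough that $m_c(\beta)$ is not constant there. This is the familiar additive mass renormalisation of Wilson fermions. For MWT the one-loop result of Ref.~\cite{DFPS} gives $m_c=-2.61/\beta+O(\beta^{-2})$, and the $\beta$ dependence was measured non-perturbatively for $2.15<\beta<2.75$ in Ref.~\cite{CDGK2}. The size of the slope does not enter the bound.

With $\nu=1/(1+\gamma)$, Eq.~(\ref{eq:main}) takes the form $\nu>2/d$ of the Harris criterion~\cite{Harris}. The physical reason is similar: when $m_c'\neq0$, local fluctuations of the plaquette act as a random mass. The theorem of Ref.~\cite{CCFS} does not apply here, since it concerns quenched independent disorder, while the gauge field is dynamical and critically correlated. Those correlations are dealt with by choosing $t$ to cancel the singlet mass operator, which leaves the non-singlet channel exposed.

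\section{Four-Fermion Coupling}
\label{sec:four}

We can also identify the operator that would destabilise a fixed point with $\gamma\geq1$, and so sharpen the bound. Let $\Delta_4$ be the lowest dimension in the operator product expansion (OPE) of $P\times P'$. Assuming (C) and (D), we show in three steps that it belongs to a scalar, that $\Delta_4<2\Delta$, and that the Wilson action allows a coupling of this dimension.

Both inequalities in Eq.~(\ref{eq:psd}) pass to the limit $H$, with sums replaced by integrals, when the two arguments of $u$ are confined to disjoint compact sets. Indeed, by Eq.~(\ref{eq:contact}) the regions $|x-x'|<\delta$ and $|y-y'|<\delta$ contribute $O((\delta+a)^{4-q})$ to the Riemann sums, and elsewhere the convergence is uniform.

\subsection{Spin}

Define $\rho$ and $\theta$ from the two cross ratios by
\begin{equation}
\label{eq:cross}
\rho=\frac{|x-x'||y-y'|}{|x-y||x'-y'|},\qquad
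|1-\rho e^{i\theta}|=\frac{|x-y'||x'-y|}{|x-y||x'-y'|}.
\end{equation}
A primary of dimension $\Delta_O$ and spin $\ell$ in $P\times P'$ contributes to $H$ a multiple of $\rho^{\Delta_O-2\Delta}[C_\ell(\theta)+O(\rho)]$, where $C_\ell=\sin((\ell+1)\theta)/\sin\theta$~\cite{DO}. In a unitary theory the expansion converges at small $\rho$, uniformly in $\theta$~\cite{PRER}. Thus
\begin{equation}
\label{eq:ope}
H=\rho^{\Delta_4-2\Delta}\left[F(\theta)+o(1)\right],\qquad F=\sum_\ell p_\ell\,C_\ell .
\end{equation}
The sum is finite by the unitarity bounds. It does not vanish identically, because each $p_\ell$ is, up to sign, a sum of squared OPE coefficients.

Since $H\geq0$ we have $F\geq0$, so the average of $F$ over the three-sphere with polar angle $\theta$ is strictly positive. Every $C_\ell$ with $\ell>0$ averages to zero. Therefore $p_0>0$, and $P\times P'$ contains a scalar primary of dimension $\Delta_4$.

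\subsection{Dimension}

Suppose that $\Delta_4\geq2\Delta$. Set $h=p_0$ if equality holds, and $h=0$ otherwise. Choose four distinct points and form the three pairs
\begin{equation}
\pi_1=(x,y),\qquad\pi_2=(x,y'),\qquad\pi_3=(x',y').
\end{equation}
Let $\Gamma_{jk}$ be the average of $H(\pi_j;\pi_k)$ when each of its four arguments is smeared independently over a ball of radius $\epsilon$. By Eq.~(\ref{eq:psd}) the matrix $\Gamma$ is positive semidefinite.

As $\epsilon\to0$, the entry $\Gamma_{13}=\Gamma_{31}$ tends to $H=H(x,y;x',y')$. In every other entry at least two arguments lie in the same ball, so $\rho\to0$ and Eq.~(\ref{eq:ope}) applies. Suppose that these are the two first arguments, both near $x$, and call the second arguments $y_1,y_2$; the other cases are the same by symmetry. Expanding Eq.~(\ref{eq:cross}) shows that $\cos\theta$ equals, up to $O(\epsilon)$, the cosine of the angle between their separation and the vector
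\begin{equation}
\frac{x-y_1}{|x-y_1|^2}-\frac{x-y_2}{|x-y_2|^2}.
\end{equation}
The separation is isotropic and independent of $y_1,y_2$, so $F$ averages to $p_0$. Hence
\begin{equation}
\lim_{\epsilon\to0}\Gamma=\begin{pmatrix}h&h&H\\ h&h&h\\ H&h&h\end{pmatrix}.
\end{equation}
Positivity on the vector $(1,0,-1)$ gives $H\leq h$, and positivity on $(1,-2,1)$ gives $H\geq h$. The points were arbitrary, so $H$ is constant. (This step is an elementary form of the Mautner phenomenon for unitary group representations~\cite{Mautner}.)

Now expand $H$ in the other channel, $P\times P\to P'\times P'$. The identity contributes $1$, so if $H$ is constant the coefficient of every other conformal block vanishes. By (C) the only primary of dimension four and spin two is the stress tensor. Its coefficient is fixed by the Ward identity to be a non-zero multiple of $\Delta^2/C_T$, where $C_T$ is the finite central charge~\cite{DO}. This is a contradiction, and we conclude that
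\begin{equation}
\label{eq:four}
\Delta_4<2\Delta=6-2\gamma .
\end{equation}
Apart from the flavour structure of the action, we used only $\gamma_5$-hermiticity. Eq.~(\ref{eq:four}) therefore also holds if the scaling limit is taken with clover or overlap fermions.

\subsection{Symmetry}

For two bilinears $X,Y$, let $\mathcal B(X,Y)$ be the scalar primary of dimension $\Delta_4$ in their OPE, including its coefficient. The map $\mathcal B$ is symmetric and bilinear, and commutes with the symmetries of the fixed point. We have shown that $\mathcal B(P,P')\neq0$.

For signs $\eta,\eta'=\pm1$, apply the chiral rotation $\exp(i\eta\pi\gamma_5\tau_1/4)$ to flavours $1,2$ and $\exp(i\eta'\pi\gamma_5\tau_1/4)$ to flavours $3,4$. The Pauli matrix $\tau_1$ is traceless, real and symmetric, so this rotation is free of anomalies and respects the Majorana condition. It takes $M$ to
\begin{equation}
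M_{\eta\eta'}=\eta P+\eta'P'+M_{\rm rest},
\end{equation}
where $M_{\rm rest}$ is the mass term of any remaining flavours. By bilinearity,
\begin{equation}
\label{eq:polar}
8\,\mathcal B(P,P')=\sum_{\eta,\eta'}\eta\eta'\,\mathcal B(M_{\eta\eta'},M_{\eta\eta'}).
\end{equation}
Each operator on the right is a chiral rotation of $O_4=\mathcal B(M,M)$, so $O_4\neq0$.

Every symmetry that preserves $M$ also preserves $O_4$, so no symmetry of the Wilson action forbids it. It is neither the identity nor a bilinear. If it were, Eq.~(\ref{eq:polar}) would make $\mathcal B(P,P')$ a combination of such operators. But $\mathcal B(P,P')$ is odd under a change of sign of each of four flavours separately, which no such combination is.

Let $4+\omega$ be the lowest dimension of a scalar primary allowed by the Wilson action, other than the identity and the mass. Then $4+\omega\leq\Delta_4$, and Eq.~(\ref{eq:four}) gives
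\begin{equation}
\label{eq:omega}
\gamma<1-\frac{\omega}{2}.
\end{equation}
If the mass is the only relevant coupling then $\omega\geq0$, and we have a second proof that $\gamma<1$, which does not use the slope of the critical line. This is the stability condition under which Ref.~\cite{Nakayama} obtained $\gamma<1.31$ for $N_f=8$.

\subsection{Perturbative Check}

As a test of Eq.~(\ref{eq:four}) we evaluate the mixing of four-fermion operators in MWT at one loop; see Refs.~\cite{AB,RST} for studies of such operators in conformal QCD. The product $PP'$ contains an operator made of four Weyl fermions of equal chirality and distinct flavour. On such operators the anomalous dimension matrix is
\begin{equation}
-\frac{g^2}{8\pi^2}\sum_{i<j}(T_i\cdot T_j)(\sigma_i\cdot\sigma_j),
\end{equation}
where $T_i$ and $\sigma_i$ act on colour and spin. The two-body term is fixed by the anomalous dimensions of the scalar and tensor bilinears, which are $-6$ and $+2$ in units of $C_2(R)g^2/16\pi^2$. For MWT $\gamma=12g^2/16\pi^2$, and on colour and spin singlets the matrix reduces to $-\gamma Y/3$, with $Y=\sum_{j=2}^4(T_1\cdot T_j)(\sigma_1\cdot\sigma_j)$.

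The colour singlets are $c_{1,2,3}=\delta_{12}\delta_{34},\,\delta_{13}\delta_{24},\,\delta_{14}\delta_{23}$. The spin singlets are $s_{1,2,3}=\epsilon_{12}\epsilon_{34},\,\epsilon_{13}\epsilon_{42},\,\epsilon_{14}\epsilon_{23}$, which sum to zero. For distinct $j,k,l$, the $k$th term of $Y$ acts as $c_k\to-2c_k$, $c_j\to c_l-c_k$ and $s_k\to-3s_k$, $s_j\to s_j+2s_k$. Defining $e_1=c_1s_1$, $w_1=(c_2-c_3)(s_2-s_3)$ and their cyclic permutations, we find
\begin{equation}
Ye_1=6e_1-2w_1,\qquad Yw_1=-2w_1-6e_1+6(e_2+e_3).
\end{equation}
On the span of $e_1-e_2$ and $w_1-w_2$ the eigenvalues are $2\pm2\sqrt{10}$. The operator $e_1$ in $PP'$ therefore has a component of dimension
\begin{equation}
6-\tfrac23\left(1+\sqrt{10}\right)\gamma\simeq6-2.77\,\gamma
\end{equation}
at this order, which lies below $6-2\gamma$ as required. This truncated result is only a check, and plays no part in the bounds.

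\section{Conclusion}

Under the scaling assumptions of Section~\ref{sec:assumptions}, an IRFP of Minimal Walking Technicolor reached with Wilson fermions has $\gamma<1$, and more precisely $\gamma<1-\omega/2$. The exclusion of $\gamma=1$ in Ref.~\cite{CDGK1} thus extends to all $\gamma\geq1$, and no longer depends on lattice size, statistics or the number of blocking steps. The same bounds hold for any gauge group with an even number $N_f\geq4$ of flavours, where the bootstrap had reached $\gamma\lesssim1.3$.

We have not proved that the fixed point exists, and we do not bound the effective anomalous dimension of a theory that walks and then breaks chiral symmetry. A fixed point with $\gamma\geq1$ that can be reached only with a chirally symmetric action is also not ruled out, although by Eq.~(\ref{eq:four}) it must have a relevant four-fermion operator. For the value of $\gamma$ in MWT, simulations remain more informative than our bounds.

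A useful next step would be to measure $\Delta_4$ from the correlator $\langle f(x,y)f(x',y')\rangle_U$, which needs only the propagators already computed for the pseudoscalar meson. With the value of $\gamma$ from Ref.~\cite{Athenodorou}, Eq.~(\ref{eq:four}) predicts $\Delta_4<5.42(2)$.

\end{document}
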